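\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Cob}{Cob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thM}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defB}{Definition of $\B_{\J}$}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Cobordism groups of singular maps and the indices of folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

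\begin{abstract}
Let $\J$ be an open, contact invariant set of singularity types of smooth maps of dimension $d$. The bordism principle identifies the cobordism group of $\J$-maps into a manifold $W$ with $[W,\Omega^\infty\B_\J]$, where $\B_\J$ is a Thom spectrum. For $d\ge0$ it was known when $\J$ contains the folds of all indices.

We determine exactly when it holds. It is true for every $W$ if and only if it is true for the circle, and this happens if and only if $\J$ contains the folds of all indices $\lambda$ with $1\le\lambda\le d/2+1$. For $d\ge1$ this means that every indefinite fold is needed, while the definite fold is not. The covariant version of the principle behaves differently: it holds if and only if no fold is excluded.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map $f\colon V\to W$ has \emph{dimension} $d=\dim V-\dim W$. When $d\ge0$, this is the dimension of its regular fibers. Fix $d$ and a set $\J$ of singularity types. A \emph{$\J$-map} is a map of dimension $d$ whose singular points all have types in $\J$. Proper $\J$-maps into $W$, taken up to cobordisms which are again $\J$-maps, form a commutative monoid $\Cob(W;\J)$ under disjoint union. The \emph{cobordism group} $B(W;\J)$ is the Grothendieck group of this monoid.

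For $d\ge0$ the simplest singularities are the folds. The \emph{fold of index $\lambda$} is the type of the germ
\[
(y,x_1,\dots,x_{d+1})\mapsto (y,\,-x_1^2-\dots-x_\lambda^2+x_{\lambda+1}^2+\dots+x_{d+1}^2).
\]
The indices $\lambda$ and $d+1-\lambda$ give the same type. The fold is \emph{definite} if $\lambda$ is $0$ or $d+1$, and \emph{indefinite} otherwise.

\begin{example}
Several familiar classes of maps are defined by excluding folds. Maps with only definite folds are the special generic maps, whose cobordism groups involve exotic spheres \cite{Sae1}. Maps without definite folds arise in the study of broken fibrations \cite{Sae2}, \cite{GK} and in proofs of the Mumford conjecture \cite{MW}, \cite{EGM}. Other constraints on the indices are studied in \cite{Pe}, \cite{Wr}.
\end{example}

Sadykov \cite{Sa1} proved that for closed $W$ the group $B(W;\J)$ is given by a cohomology theory with an explicit Thom spectrum $\B_\J$. This is the \emph{bordism principle}. For $d\ge0$ he assumed that $\J$ contains all folds and that $\dim W>1$. Some assumption is needed, since the statement is false for submersions. In this paper we find the necessary and sufficient one.

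\subsection*{Structure of the paper}
Section~\ref{s:res} contains the statements and a comparison with earlier work. Sections~\ref{s:rel} and~\ref{s:cob} fix the language. In section~\ref{s:destab} a formal solution is turned into a genuine one with non-compact fibers. Sections~\ref{s:inv} and~\ref{s:caps} show how to close these fibers up. The sufficiency of our condition is proved in section~\ref{s:proof}, and its necessity in section~\ref{s:nec}. Section~\ref{s:cov} treats the covariant functor, and section~\ref{s:app} gives an application.

\section{Results}\label{s:res}

As in \cite{Sa1}, the set $\J$ is always open and $\K$-invariant; see section~\ref{s:rel}. Manifolds are smooth and second countable. They need not be compact, and they carry no orientations.

\begin{defB}[\cite{Sa1}]
Let $EO_t\to BO_t$ be the universal vector bundle. Let $S_t\to BO_t$ be the bundle whose fiber over $b$ consists of the jets of $\J$-germs $(\R^{t+d},0)\to(EO_t|_b,0)$. The $(t+d)$-th space of the spectrum $\B_\J$ is the Thom space of the pullback of $EO_t$ to $S_t$.
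\end{defB}

For every $\J$ and $W$ the Pontrjagin--Thom construction gives a natural homomorphism
\[
\varphi_W\colon B(W;\J)\longrightarrow[W,\Omega^\infty\B_\J].
\]
It is the isomorphism of \cite{Sa1} in the cases treated there.

\begin{thM}
The following conditions are equivalent.
\begin{enumerate}
\item $\varphi_W$ is an isomorphism for every manifold $W$.
\item $\varphi_W$ is an isomorphism for $W=S^1$.
\item $\J$ contains the fold of index $\lambda$ for every integer $\lambda$ with $1\le\lambda\le d/2+1$.
\end{enumerate}
If $d\ge2$ and \textup{(3)} fails, then $\varphi_W$ has a non-trivial kernel for every non-empty $W$.
\end{thM}

We call (3) the \emph{fold condition}. It is vacuous for $d<0$. For $d=0$ it says that $\J$ contains the only fold there is. For $d\ge1$ it says that $\J$ contains all indefinite folds. It places no restriction on the other singularities in $\J$.

We say that $\J$ is of \emph{indefinite type} if $d\ge1$ and $\J$ does not contain the definite fold. The next theorem describes the monoid itself.

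\begin{theorem}\label{t:monoid}
Suppose that $\J$ satisfies the fold condition and that $W$ is connected.
\begin{enumerate}
\item[(a)] If $\J$ is not of indefinite type, then $\Cob(W;\J)\to[W,\Omega^\infty\B_\J]$ is bijective.
\item[(b)] If $\J$ is of indefinite type, then the empty map is cobordant to no other map. The classes of non-empty $\J$-maps form a group, with neutral element the projection $W\times S^d\to W$, and this group maps isomorphically onto $[W,\Omega^\infty\B_\J]$.
\end{enumerate}
\end{theorem}

There is also a covariant theory, in which the source manifolds and the cobordisms are compact while $W$ is arbitrary. Let $B^c(W;\J)$ be the resulting Grothendieck group, and let $h^c(W)$ be the corresponding group of stable formal solutions. In \cite[Theorem 11.1]{Sa1} these two groups are identified under the hypotheses quoted above.

\begin{theorem}\label{t:cov}
The natural homomorphism $B^c(W;\J)\to h^c(W)$ is an isomorphism for every manifold $W$ if and only if $d<0$ or $\J$ contains all folds, including the definite one.
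\end{theorem}

\begin{remark}
Suppose that a space $\mathcal M$ classifies $\Cob(-;\J)$, as the moduli space of \cite{Sa2} does, and that a map $\mathcal M\to\Omega^\infty\B_\J$ induces $\varphi$. In case (b), this map is a weak equivalence on the union of the components with non-empty fibers. Indeed, it is bijective on free homotopy classes of maps from spheres, and its target is an H-space.
\end{remark}

\begin{remark}
When the fold condition fails we do not compute $B(W;\J)$. For $\J=\emptyset$ that would amount to classifying smooth fiber bundles over $W$ up to stabilization.
\end{remark}

\subsection*{Related results}
For $d<0$ the principle is due to Sadykov \cite{Sa1}, Sz\H ucs \cite{Sz} and Ando \cite{An}. For $d\ge0$ the papers \cite{Sa1}, \cite{An} use h-principles on closed manifolds, which require all folds.

The closest earlier result is Sadykov's later theorem \cite{Sa2}; see also \cite{Sa3}. It asserts that the group completion of the moduli space of $\J$-maps is the space of stable formal solutions, provided that $d<1$ or that every Morse function on a $(d+1)$-manifold is a $\J$-map. Thus, in the presence of all folds, the removal of the assumption $\dim W>1$ is not new. (For coverings that theorem is the Barratt--Priddy--Quillen theorem. This does not contradict the Main Theorem, since group completion of a space differs from the Grothendieck construction on homotopy classes.)

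Without definite folds, results were known when there are no singularities other than folds. For surfaces, definite folds are eliminated in \cite{MW} and \cite{EGM}. Perlmutter \cite[Theorem B]{Pe} identified the classifying spaces of cobordism categories of Morse functions with restricted indices. His case $k=0$ is the analogue, for families of Morse functions, of Theorem~\ref{t:monoid}(b). What is new here is the sufficiency of the indefinite folds in the presence of arbitrary further singularities, together with the necessity statements.

Our proof uses several known ideas. As in \cite{GMTW}, \cite{Sa3}, \cite{Sa2}, we apply Gromov's h-principle to families of non-compact manifolds, and this is the only h-principle we need. That invertibility of cylinders leads to h-principles on closed manifolds is the theme of Dotto \cite{Do} and Kupers \cite{Ku}. Sections~\ref{s:inv} and~\ref{s:caps} are a direct geometric form of this idea. The use of disjoint discs in Lemma~\ref{l:absorb} goes back to \cite{MW}.

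\section{Differential relations}\label{s:rel}

Fix $k\ge2$. Let $J^k(m)$ be the vector space of $k$-jets of germs $(\R^{m+d},0)\to(\R^m,0)$. The contact group $\K$ acts on it. The action includes coordinate changes, and multiplication of a germ by an invertible matrix of functions on the source.

An \emph{open $\K$-invariant set} $\J$ is a sequence of open $\K$-invariant subsets $R_m\subset J^k(m)$, $m\ge\max(0,-d)$, with two properties. Each $R_m$ contains the jets of maximal rank. The jet of $g$ lies in $R_m$ if and only if the jet of its \emph{suspension} $g\times\id_\R$ lies in $R_{m+1}$. We regard $R_m$ as a subset of $R_{m+1}$. A $\J$-map is a map whose jets lie in these sets.

Consider an \emph{unfolding} $(G(x,u),u)$ of the germ $g(x)=G(x,0)$. The components of $G(x,u)-g(x)$ lie in the ideal generated by the coordinates $u$, so the unfolding is $\K$-equivalent to $g\times\id$. Hence \emph{an unfolding of $g$ is a $\J$-germ if and only if $g$ is}. In particular, the pullback of a $\J$-map along a transverse map is a $\J$-map, and so is the trace of a homotopy through $\J$-maps.

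Call a map \emph{tame} if each fiber contains only finitely many points at which the differential is not onto.

\begin{lemma}\label{l:tame}
Tame maps are dense in the Whitney topology.
\end{lemma}

\begin{proof}
Let $n$ be the dimension of the target. The jets with non-surjective differential form a finite union of submanifolds of codimension at least $d+1$. Apply multijet transversality \cite[II.4.13]{GG}. For a generic map, the $(n+1)$-tuples of distinct such points in one fiber form manifolds of dimension at most
\[
(n+1)(n+d)-(n+1)(d+1)-n^2=-1. \qedhere
\]
\end{proof}

We will use the following fact \cite[Section 20.2]{AS}. Let $q\colon\R^N\to\R^r$ be a homogeneous quadratic map such that $\ell\circ q$ has negative index at least $r$ for every non-zero covector $\ell$. Then $q$ has a zero at which $dq$ is onto.

\begin{lemma}\label{l:nodef}
Suppose that $d\ge0$ and that $\J$ does not contain the definite fold. Then every non-empty fiber of a $\J$-map contains a non-singular point. Hence a proper $\J$-map into a connected manifold is empty or surjective. If $d=0$, then $\J$-maps have no singular points.
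\end{lemma}

\begin{proof}
At a singular point of corank $r$ the map is an unfolding of a $\J$-germ $g\colon(\R^{d+r},0)\to(\R^r,0)$ with $dg(0)=0$. Let $q$ be the quadratic part of $g$.

Suppose that for some $\ell\ne0$ the form $\ell\circ q$ is positive semidefinite on a subspace $H$ of dimension $d+1$. Choose a linear map $\Lambda$ with kernel $H$ and image $\ker\ell$, and a vector $w$ with $\ell(w)=1$. For $s>0$ the germ $g(x)+s\Lambda x+s|x|^2w$ has corank one, and its intrinsic Hessian is the definite form $\ell\circ q+s|x|^2$ on $H$. So it is a definite fold, contrary to the openness of $\J$. If $d=0$, then such $\ell$ and $H$ always exist, which proves the last claim.

In general we conclude that every $\ell\circ q$ has negative index at least $r$, so $q$ has a regular zero. The maps $s^{-2}g(sx)$ converge to $q$ in $C^1$ on compact sets as $s\to0$. Therefore $g$ has regular zeros arbitrarily near $0$, and these are non-singular points of the fiber. It follows that the image of a $\J$-map is open. The image of a proper map is closed.
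\end{proof}

\section{Cobordism groups of solutions and of formal solutions}\label{s:cob}

A \emph{cobordism} between proper $\J$-maps $f_0,f_1$ into $X$ is a proper $\J$-map into $X\times\R$ which is identified with $f_0\times\id$ over $X\times(-\infty,\frac14)$ and with $f_1\times\id$ over $X\times(\frac34,\infty)$. Transverse pullback makes $\Cob(X;\J)$ a contravariant homotopy functor of $X$. A proper $\J$-map is cobordant to every sufficiently close map, and hence to a tame one.

Let $\xi,\eta$ be vector bundles of ranks $m+d$ and $m$ over the same base. The $\J$-jets of germs $(\xi_z,0)\to(\eta_z,0)$ form a bundle $R(\xi,\eta)$ with fiber $R_m$. We write $\e$ for the trivial line bundle.

\begin{definition}
A \emph{formal $\J$-map} over $X$ consists of a manifold $Z$ of dimension $\dim X+d$, a smooth proper map $p\colon Z\to X$, and a section $\sigma$ of $R(TZ\oplus\e^r,p^*TX\oplus\e^r)$ for some $r$. We identify $\sigma$ with its suspension.

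A \emph{formal cobordism} from $Z_0$ to $Z_1$ is a manifold $M$ with boundary $Z_0\sqcup Z_1$, a proper map $p\colon M\to X$, and a section of $R(TM\oplus\e^r,p^*TX\oplus\e^{r+1})$ which restricts to the given data. Here $TM|_{Z_i}=TZ_i\oplus\e$ by the inward normal along $Z_0$ and the outward normal along $Z_1$. The set of formal cobordism classes is denoted by $h(X)$.
\end{definition}

After a choice of Riemannian metrics, the $k$-jet of a proper $\J$-map makes it a formal $\J$-map. A formal $\J$-map is \emph{holonomic} over an open set if it arises in this way there.

Embed $Z$ in $X\times\R^{t+d}$ over $X$, with normal bundle $\nu$. Adding one and the same vector bundle to $\xi$ and $\eta$ is stably reversible. So $\sigma$ amounts to a stable section of $R(\e^{t+d},\nu)$, that is, to a lift of the stable normal bundle to $S_t$. The Pontrjagin--Thom theorem therefore gives
\[
h(X)\cong[X,\Omega^\infty\B_\J];
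\]
compare \cite[Section 13]{Sa1}. No assumption on folds enters here. For non-compact $X$ one also uses that the connectivity of $S_t\to S_{t+1}$ tends to infinity, which follows from Lemma~\ref{l:conn}. From now on we regard $\varphi_X$ as the forgetful homomorphism $B(X;\J)\to h(X)$. The group $h^c(X)$ is defined like $h(X)$, with $Z$ and $M$ compact.

\section{Destabilization}\label{s:destab}

Other destabilization arguments appear in \cite{Sa1}, \cite{Sa2}, \cite{An}, \cite{EGM}. The following one is convenient for us.

\begin{lemma}\label{l:conn}
The pair $(R_{m+1},R_m)$ is $(m+d-1)$-connected.
\end{lemma}

\begin{proof}
Write a jet in $R_{m+1}$ as $(G(x,u),g(x,u))$, where $u$ and $g$ are the last coordinates of the source and the target. Let $R'\subset R_{m+1}$ be the set where $dg(0)\ne0$. It is obtained from an open subset of a vector space by removing a subspace of codimension $m+d+1$. So $(R_{m+1},R')$ is $(m+d)$-connected.

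The direction of $dg(0)$ defines an $O_{m+d+1}$-equivariant map $R'\to S^{m+d}$, which is therefore a fiber bundle. Let $R''$ be its fiber over $du$. Then $(R',R'')$ is $(m+d-1)$-connected.

Finally, $R''$ deformation retracts onto $R_m$. First precompose with the inverses of the diffeomorphisms $(x,u)\mapsto(x,(1-s)u+sg(x,u))$, $0\le s\le1$. This brings the jet to the form $(G'(x,u),u)$. Then pass through the unfoldings $(G'(x,su),u)$, with $s$ going from $1$ to $0$. Both homotopies stay in $R''$ and fix $R_m$.
\end{proof}

We use Gromov's h-principle in its local, relative and $C^0$-dense form \cite{Gr}, \cite[Section 7.2]{EM}. Consider an open relation on maps $M\to Y$ which is invariant under diffeomorphisms of $M$. Let $Z\subset M$ be a properly embedded submanifold of positive codimension. Take a formal solution near $Z$ which is holonomic near a closed set $Z_0\subset Z$. Then, near $Z$, it is homotopic to a holonomic one through formal solutions. The homotopy can be chosen fixed near $Z_0$, with the underlying maps in a prescribed fine $C^0$-neighborhood of the initial one.

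Fix an increasing diffeomorphism $\theta\colon\R\to(-1,1)$.

\begin{proposition}\label{p:long}
Let $(Z,p,\sigma)$ be a formal $\J$-map over $X$ which is holonomic and tame over a neighborhood of a closed set $A$. Let $u$ be the second coordinate on $Z\times\R$. There is a tame $\J$-map $\Pi=(\pi,\tau)\colon Z\times\R\to X\times\R$ such that:
\begin{enumerate}
\item[(a)] $(\pi,u)$ is proper and $|\tau|<1$;
\item[(b)] for some neighborhood $N$ of $A$ we have $\pi^{-1}(N)=p^{-1}(N)\times\R$, and $\Pi=p\times\theta$ on this set;
\item[(c)] the restriction of $j^k\Pi$ to $Z\times\{0\}$, viewed as a formal $\J$-map over $X$, is homotopic to $(p,\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a closed neighborhood $A_1$ of $A$ inside the open set over which $\sigma$ is holonomic and tame. Put $m=\dim X+1$, so that $\dim Z=m+d-1$. By Lemma~\ref{l:conn} and obstruction theory, $\sigma$ can be deformed into $R(TZ\oplus\e,p^*TX\oplus\e)$, relative to a neighborhood of $p^{-1}(A_1)$. The result is an unstable formal solution covering $p\times\id\colon Z\times\R\to X\times\R$.

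The h-principle gives a $\J$-map defined near $Z\times\{0\}$. It is $C^0$-close to $p\times\id$ and equals it near $p^{-1}(A_1)\times\{0\}$. Since $p$ is proper, we may precompose it with $(z,u)\mapsto(z,\rho(p(z))\theta(u))$ for a small positive function $\rho$ on $X$. We then multiply the last coordinate of the target by a suitable positive function on $X$, equal to $1/\rho$ near $A$. If the $C^0$-approximation is fine enough, the resulting map satisfies (a), (b) and (c).

This map is tame over $N\times\R$. Choose a closed neighborhood $A_2\subset N$ of $A$. Apply Lemma~\ref{l:tame} to the part of the map over $(X\setminus A_2)\times\R$, with a perturbation so small that it extends smoothly by the unperturbed map. Finally replace $N$ by the interior of $A_2$.
\end{proof}

\section{Invertible families}\label{s:inv}

In sections~\ref{s:inv}--\ref{s:proof} we assume the fold condition.

Let $P,P'$ be closed manifolds of dimension $d-1$; they are empty if $d\le0$. A \emph{family from $P$ to $P'$} over $X$ is a proper $\J$-map $K\to X$ with $\partial K=X\times(P\sqcup P')$, together with a germ of collar on which the map is the projection to $X$. A \emph{filling of $P$} is a family from $P$ to $\emptyset$.

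If $L$ is a family from $P'$ to $P''$, we write $KL$ for the family obtained by gluing along $P'$. The cylinder $X\times P\times[0,1]$ is denoted by $1_P$. We identify $1_PK$ with $K$ by stretching a collar. Cobordisms of families are families over $X\times\R$, defined as in section~\ref{s:cob}. A cobordism is \emph{relative to} a closed set $A$ if it is a product over a neighborhood of $A$.

Let $\Theta$ be a family over $X\times\R$, and let $\beta$ be a real function on $X$ or on $X\times\R$. We write $\beta^*\Theta$ for the pullback of $\Theta$ along the map whose components are the projection to $X$ and $\beta$. By Sard's theorem this map becomes transverse after $\beta$ is replaced by $\beta+c\rho$, for almost every constant $c$. Here $\rho\ge0$ is any function near whose zero set transversality already holds. If $\Theta$ is a cobordism, transversality is automatic where $\beta$ is near $0$ or $1$. We make such small perturbations without further comment.

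A family $K$ from $P$ to $P'$ is \emph{invertible} if there is a family $L$ from $P'$ to $P$ such that $KL$ is cobordant to $1_P$ and $LK$ is cobordant to $1_{P'}$. The next lemma is the source of the fold condition.

\begin{lemma}\label{l:inv}
Let $K$ be a family from $P$ to $P'$ over a manifold $U\cong\R^n$. If $\J$ is of indefinite type, assume that $P$ and $P'$ are non-empty. Then $K$ is invertible.
\end{lemma}

\begin{proof}
Pull $K$ back along a transverse contraction of $U$ to a regular value. This shows that $K$ is cobordant to $U\times K_0$, where $K_0$ is a compact $d$-manifold. If $d<0$, then $K_0$ is empty and we are done.

Otherwise let $\bar K_0$ be $K_0$ viewed as a cobordism from $P'$ to $P$, and put $L=U\times\bar K_0$. After its corners are rearranged, $M=K_0\times[0,1]$ is a cobordism relative to the boundary from $K_0\bar K_0$ to $P\times[0,1]$. It suffices to find such a cobordism carrying a Morse function which is standard near the boundary and has only allowed indices. Its product with $U$ is then a cobordism from $(U\times K_0)L$ to $1_P$.

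If $\J$ is not of indefinite type, all indices are allowed. If $\J$ is of indefinite type, then both ends of $M$ are non-empty and $\dim M\ge2$. Make $M$ connected by taking connected sums of its components in the interior. Now the critical points of index $0$ cancel against critical points of index $1$, and dually those of index $d+1$ can be removed \cite[Theorem 8.1]{Mi}. The remaining indices lie between $1$ and $d$, so they are allowed.

The same argument applies to $\bar K_0K_0$.
\end{proof}

Let $E\to U$ be a submersion of dimension $d$, not necessarily proper. A filling over $U$ is \emph{marked by $E$} if $E$ is embedded in it as an open set, over $U$ and away from a neighborhood of the boundary. Cobordisms of marked fillings are marked by $E\times\R$. Markings will be needed only in Lemma~\ref{l:absorb}.

\begin{lemma}\label{l:div}
Let $K$ be an invertible family from $P$ to $P'$ over $U$. Let $A\subset U$ be closed and $Q\subset U$ compact. Let $C$ be a filling of $P$ over $U$ which near $A$ has the form $KD$, for a filling $D$ of $P'$ defined near $A$. Then there are
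\begin{itemize}
\item a filling $D'$ of $P'$ over $U$ which agrees with $D$ near $A$, and
\item a cobordism from $C$ to a filling which equals $KD'$ near $Q$, this cobordism being a product near $A$ and outside a compact subset of $U$.
\end{itemize}
If $C$ is marked by $E$, and near $A$ the marking comes from a marking of $D$, then $D'$ and the cobordism can be chosen marked compatibly.
\end{lemma}

\begin{proof}
For a filling $D_0$ defined near $A$, let $\F(D_0)$ be the set of its extensions to $U$, up to cobordism relative to $A$.

Let $\Theta$ be a cobordism from $D_0$ to $D_1$ defined near $A$. We define $T_\Theta\colon\F(D_0)\to\F(D_1)$ as follows. Given an extension $C_0$ of $D_0$, choose an open neighborhood of $A$ over which $\Theta$ is defined and $C_0=D_0$. Choose $\beta\colon U\to[0,1]$ supported in this neighborhood and equal to $1$ near $A$. Over the neighborhood, replace $C_0$ by $\beta^*\Theta$. Linear interpolation between choices of $\beta$ shows that $T_\Theta$ is well defined. It has two properties.

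\emph{(i) $T_\Theta$ is bijective.} Apply $T_\Theta$, and then the map defined by the reversed cobordism, using a function $\beta'$ supported where $\beta=1$. The effect is to replace $C_0$ by $(\beta-\beta')^*\Theta$. The function $\beta-\beta'$ vanishes near $A$, and deforming it linearly to $0$ gives a cobordism to $C_0$ relative to $A$. The other composition is treated in the same way.

\emph{(ii) If $\Theta$ extends to a cobordism over $U$ from $C_0$ to $C_1$, then $T_\Theta[C_0]=[C_1]$.} To see this, deform $\beta$ linearly to the constant $1$.

Now let $L$ be an inverse of $K$, and consider the gluing maps
\[
\F(D)\xrightarrow{\ K\ }\F(KD)\xrightarrow{\ L\ }\F(LKD)\xrightarrow{\ K\ }\F(KLKD).
\]
Glue a cobordism from $1_{P'}$ to $LK$ onto $D\times\R$, and call the result $\Theta$. By (ii), the composition of the first two maps is $T_\Theta$, so it is bijective by (i). Likewise the composition of the last two maps is bijective. Hence the middle map is bijective, and so is the first.

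We obtain $D'$ and a cobordism $\Theta'$ from $C$ to $KD'$ relative to $A$. Choose a compactly supported $\beta\colon U\to[0,1]$ equal to $1$ near $Q$. Choose $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. The pullback of $\Theta'$ along the function $\beta(x)\chi(t)$ is the required cobordism.

We have only glued families along the boundary and pulled them back along functions. Both operations preserve markings, so the same proof gives the last claim.
\end{proof}

\section{Caps}\label{s:caps}

A \emph{long family} over a manifold $Y$ is a tame $\J$-map $\Pi\colon V\to Y$ together with a function $u\colon V\to\R$ such that $(\Pi,u)$ is proper. If $\J$ is of indefinite type, we also require $(\Pi,u)$ to be surjective. We write $V_{\le a}$, $V_{<a}$ and $V_{[a,b]}$ for the preimages of intervals under $u$.

A level $a$ is \emph{good} over an open set $U\subset Y$ if $(\Pi,u)$ is a trivial fiber bundle over $U\times I$ for some open interval $I\ni a$. Fix $y\in Y$. By tameness and Sard's theorem, $(y,a)$ is a regular value of $(\Pi,u)$ for almost every $a$. By properness, such an $a$ is good over a neighborhood of $y$. If $a<b$ are good over $U\cong\R^n$, then $V_{[a,b]}$ is a family over $U$, and it is invertible by Lemma~\ref{l:inv}.

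\begin{definition}
A \emph{$c$-cap} of $V$ over an open set $O\subset Y$ is a $\J$-map $V'\to O$ together with a germ of open embedding, over $O$, of a neighborhood of $V_{\le c}|_O$ into $V'$. We require that $V_{\le c}|_O$ be closed in $V'$, and that the complement of $V_{<c}|_O$ in $V'$ be proper over $O$.
\end{definition}

Thus a cap agrees with $V$ up to the level $c$ and closes it off above that level. A $c$-cap is also a $c'$-cap for every $c'<c$. Near a compact set it is a $(c+\eta)$-cap for some $\eta>0$. If $c$ is good over $U$, with fiber $P$, then $c$-caps over $U$ are the same as unions $V_{\le c}\cup C$, where $C$ is a filling of $P$.

The first lemma raises the level of a cap.

\begin{lemma}\label{l:raise}
Let $B\subset Y$ be closed and $Q\subset Y$ compact. Let $V'$ be a $0$-cap near $B\cup Q$ whose structure is extended near $B$ to that of a $1$-cap. Then there is a $1$-cap near $B\cup Q$ which agrees with $V'$ near $B$.
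\end{lemma}

\begin{proof}
Let $Q'$ be a compact neighborhood of $Q$ over which $V'$ is defined. Near $B\cap Q'$ the cap $V'$ is a $(1+\eta)$-cap for some $\eta\in(0,1)$.

Every point of $Q$ has a neighborhood in $Q'$, diffeomorphic to Euclidean space, over which both $b$ and $b-2$ are good for some $b\in(1,1+\eta)$. Cover $Q$ by compact sets $Q_1,\dots,Q_s$ lying in such neighborhoods $U_1,\dots,U_s$, with levels $b_j$ and $a_j=b_j-2$. Number them so that $b_1\ge\dots\ge b_s$. Then also $0>a_1\ge\dots\ge a_s$.

We modify $V'$ over $U_1,U_2,\dots$ in turn, never changing it near $B$. After the $j$-th step it will be an $a_j$-cap everywhere, and a $b_j$-cap near $(B\cap Q')\cup Q_1\cup\dots\cup Q_j$.

By the choice of numbering, before the $j$-th step $V'$ is an $a_j$-cap, and it is a $b_j$-cap near
\[
A=U_j\cap(B\cup Q_1\cup\dots\cup Q_{j-1}).
\]
So over $U_j$ we have $V'=V_{\le a_j}\cup C$, where the filling $C$ has the form $KD$ near $A$, with $K=V_{[a_j,b_j]}$. By Lemma~\ref{l:div}, we can change $C$ over a compact subset of $U_j\setminus A$ so that it has the form $KD'$ near $Q_j$, with $D'$ extending $D$. This completes the step. Since $b_s>1$, the final result is a $1$-cap near $B\cup Q$.
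\end{proof}

Conversely, at the cost of lowering its level, a cap can be pushed a definite distance along the base. Alternating the two operations extends it everywhere.

\begin{proposition}\label{p:ext}
Let $V$ be a long family over $Y=X\times\R$, and let $A\subset X$ be closed. Put
\[
B_0=(X\times(-\infty,-2])\cup(A\times\R).
\]
Every $1$-cap defined near $B_0$ agrees near $B_0$ with a $1$-cap defined over all of $Y$.
\end{proposition}

\begin{proof}
Call a subset of $Y$ a \emph{lower set} if, together with $(x,t)$, it contains $(x,t')$ for all $t'<t$. Let $B\supset B_0$ be a closed lower set, and let $Q=X_1\times[-2,T]$ with $X_1$ compact. We claim that a $1$-cap near $B$ agrees near $B$ with a $1$-cap near $B\cup Q$. The proposition follows by applying this claim successively to sets $X_j\times[-2,j]$, where the interiors of the compact sets $X_j$ exhaust $X$.

The given cap is defined over some open lower set $O\supset B$. Choose a compactly supported function $\rho\ge0$ on $Y$ which vanishes near $B$ and is positive on $Q\setminus O$. Let $g_s$ be the flow of $\rho\,\partial/\partial t$. For large $s$ we have $g_{-s}(Q)\subset O$, so we have a $1$-cap near $B\cup g_{-s}(Q)$. It therefore suffices to find $\delta>0$ with the following property: for every compact set $Q'$ and every $s\in[0,\delta]$, a $1$-cap near $B\cup Q'$ agrees near $B$ with a $1$-cap near $B\cup g_s(Q')$.

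Let $\chi$ be as in the proof of Lemma~\ref{l:div}, and define
\[
\Pi_s\colon V\to Y,\qquad \Pi_s(v)=g_{s\chi(u(v))}(\Pi(v)).
\]
Outside the compact set $V_{[0,1]}\cap\Pi^{-1}(\operatorname{supp}\rho)$, this map is locally equal to $\Pi$ or to $g_s\circ\Pi$. Since $\J$ is open, there is $\delta>0$ such that $\Pi_s$ is a $\J$-map for all $s\in[0,\delta]$. This $\delta$ does not depend on any cap.

Let $\Pi'\colon V'\to O'$ be a $1$-cap, where $O'\supset B\cup Q'$. Take the part of $V_{\le1}$ which $\Pi_s$ maps into $g_s(O')$, equipped with $\Pi_s$. Take also the complement of $V_{<1}$ in $V'$, equipped with $g_s\circ\Pi'$. These two pieces match near the level $1$. Their union is a $0$-cap over $g_s(O')$, because $\Pi_s=\Pi$ near $V_{\le0}$. It coincides with $V'$ near $B$. Lemma~\ref{l:raise} turns it into a $1$-cap near $B\cup g_s(Q')$.
\end{proof}

\section{Proof of the bordism principle}\label{s:proof}

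If $\J$ is of indefinite type, let $\Delta$ be the $d$-disc and $\Sigma=S^d$ its double. Otherwise put $\Delta=\Sigma=\emptyset$.

\begin{proposition}\label{p:real}
Let $Z$ be a formal $\J$-map over $X$ which is holonomic and tame near a closed set $A$. Then there is a proper $\J$-map $Z'\to X$ which is formally cobordant to $Z\sqcup(X\times\Sigma)$ and coincides with it near $A$.

If $\Sigma$ is empty, and $Z$ and the closure of $X\setminus A$ are compact, then $Z'$ and the formal cobordism can be chosen compact.
\end{proposition}

\begin{proof}
Put $Y=X\times\R$, and let $\Pi\colon Z\times\R\to Y$ and $N$ be given by Proposition~\ref{p:long}. Then
\[
V=(Z\times\R)\sqcup(Y\times\partial\Delta\times\R)
\]
is a long family over $Y$, with $u$ the last coordinate. The second summand ensures the surjectivity required in the indefinite case.

We define a $1$-cap near the set $B_0$ of Proposition~\ref{p:ext}. Cap the second summand by attaching $Y\times\Delta$ at the level $2$. The first summand is empty over $X\times(-\infty,-1)$. Over $N\times\R$ it is $p\times\theta$, and we cap it by replacing $\theta$ with a diffeomorphism $\R\to(-1,\infty)$ which agrees with $\theta$ on $(-\infty,2]$.

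Extend this to a $1$-cap $V'$ over $Y$. Remove $V_{<0}$ from $V'$, and attach $Y\times\Delta$ along $Y\times\partial\Delta\times\{0\}$. We obtain a proper $\J$-map
\[
(\pi',\tau')\colon M\to X\times\R,\qquad \partial M=Z\times\{0\}.
\]
Near $\partial M$ it equals $\Pi$, so $|\tau'|<1$ on $\partial M$. Near $X\times(-\infty,-2]$ it is the trivial bundle with fiber $\Sigma$.

Choose a regular value $T>1$ of $\tau'$, and put $Z'=(\tau')^{-1}(T)$. The restriction $\pi'\colon Z'\to X$ is a transverse pullback, and hence a proper $\J$-map. Near $A$ it is $Z\sqcup(X\times\Sigma)$.

The manifold $(\tau')^{-1}[-2,T]$ is proper over $X$, with boundary $Z\sqcup(X\times\Sigma)\sqcup Z'$. Equip it with the jet of $(\pi',\tau')$. Along $Z$, with respect to the inward normal $\partial/\partial u$, this jet is homotopic to the given formal structure by Proposition~\ref{p:long}(c). Along $X\times\Sigma$, with respect to the inward normal, it is the suspension of the jet of the projection. Along $Z'$, with respect to the outward normal, it is the jet of an unfolding of $\pi'|Z'$. Scaling the unfolding parameter deforms it to the suspension. So we have the required formal cobordism.

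If $\Sigma$ is empty, then over $A$ this cobordism is the product of $Z$ with a compact interval. This gives the last claim.
\end{proof}

\begin{proof}[Proof of the Main Theorem, $(3)\Rightarrow(1)$]
Apply Proposition~\ref{p:real} with $X=W$ and $A=\emptyset$. It shows that for every $z\in h(W)$ the class $z+\varphi_W[W\times\Sigma]$ is represented by a proper $\J$-map. Hence $\Cob(W;\J)\to h(W)$ is surjective.

Let $f_0,f_1$ be formally cobordant proper $\J$-maps into $W$. We may assume that they are tame. Attaching cylinders to a formal cobordism, we get a formal $\J$-map over $W\times\R$ which equals $f_0\times\id$ near $W\times(-\infty,\frac14]$ and $f_1\times\id$ near $W\times[\frac34,\infty)$. Apply Proposition~\ref{p:real} with $A$ the union of these two sets. The result is a genuine cobordism, so
\begin{equation}\label{e:stable}
[f_0]+[W\times\Sigma]=[f_1]+[W\times\Sigma]\quad\text{in }\Cob(W;\J).
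\end{equation}
Thus $f_0$ and $f_1$ are equal in the Grothendieck group, and $\varphi_W$ is injective.
\end{proof}

To describe the monoid we must remove the spheres from \eqref{e:stable}.

\begin{lemma}\label{l:absorb}
Let $\J$ be of indefinite type. Let $f\colon V\to W$ be a proper $\J$-map with a non-singular point in every fiber. Then $f$ is cobordant to $f\sqcup(W\times S^d)$.
\end{lemma}

\begin{proof}
A surgery of index $1$ shows that $W\times(S^d\sqcup S^d)$ is cobordant to $W\times S^d$. So it suffices to show that $f$ is cobordant to some map of the form $f'\sqcup(W\times S^d)$.

By a \emph{box} over an open set $U\subset W$ we mean an open embedding $U\times\R^d\to V$ over $U$. We first find pairwise disjoint boxes over a locally finite family of open balls $U_j$, and closed balls $Q_j\subset U_j$ covering $W$.

Take a locally finite cover of $W$ by compact sets, each lying in the base of a box $\psi$, and treat these sets one at a time. Over any point of the current set, the finitely many sections chosen earlier exclude only finitely many $y\in\R^d$. So we can cover the set by finitely many small closed balls and choose over each of them a section $\psi(\cdot,y)$ which misses the earlier sections. We use different points $y$ for different balls. In this way we get a locally finite family of disjoint compact sections. Thin neighborhoods of these are the desired boxes.

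We now change $V$ by cobordisms supported in $U_1,U_2,\dots$ in turn. After the $j$-th step, the boxes with index greater than $j$ will still be present. Moreover, near $Q_1\cup\dots\cup Q_j$ a trivialized $S^d$-bundle, disjoint from those boxes, will be split off as an open and closed subset.

At the $j$-th step, remove the open unit disc bundle of the $j$-th box. Over $U_j$ this leaves a filling $C$ of $S^{d-1}$, marked by the later boxes. The family
\[
K=1_{S^{d-1}}\sqcup(U_j\times S^d)
\]
is invertible by Lemma~\ref{l:inv}. Near $A=U_j\cap(Q_1\cup\dots\cup Q_{j-1})$, the sphere bundle already split off exhibits $C$ in the form $KD$, with the marking in $D$. Apply Lemma~\ref{l:div} with $Q=Q_j$, and glue the disc bundle back. This completes the step.

The supports are locally finite, so these cobordisms can be concatenated. At the end a trivial $S^d$-bundle is split off over all of $W$.
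\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:monoid}]
We have shown that $\Cob(W;\J)\to h(W)$ is onto. In case (a) the manifold $\Sigma$ is empty, so \eqref{e:stable} gives injectivity.

In case (b), Lemma~\ref{l:nodef}, applied over $W\times\R$, shows that the empty map is cobordant to no other map. By Lemmas~\ref{l:nodef} and~\ref{l:absorb}, the class of $W\times S^d$ is neutral among the non-empty classes. In particular it is idempotent, so it maps to $0$ in $h(W)$. Adding it to any representative shows that the non-empty classes map onto $h(W)$. They map injectively by \eqref{e:stable}.
\end{proof}

\section{Necessity of the fold condition}\label{s:nec}

The implication $(1)\Rightarrow(2)$ of the Main Theorem is trivial. It remains to prove $(2)\Rightarrow(3)$ and the last assertion. So assume that $d\ge0$ and that $\J$ omits the fold of index $\lambda$, where $1\le\lambda\le d/2+1$. For $d\ge1$ we may replace $\lambda$ by $d+1-\lambda$ if necessary, and assume that $\lambda\le(d+1)/2$.

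The monoid $\Cob(\pt;\J)$ consists of classes of closed $d$-manifolds. A cobordism over a point can be perturbed to a Morse function which is still a $\J$-map. So an additive invariant of closed $d$-manifolds defines a homomorphism on $B(\pt;\J)$ as soon as it is unchanged by the surgeries of allowed indices.

The pullback $B(\pt;\J)\to B(W;\J)$ is split injective for non-empty $W$. Therefore, \emph{if $\varphi_\pt$ has a non-trivial kernel, then so does $\varphi_W$ for every non-empty $W$}.

\begin{lemma}\label{l:rank}
Let $d\ge1$. The rank of $h(\pt)$ is at most $1$ if $d$ is even, and is $0$ if $d$ is odd.
\end{lemma}

\begin{proof}
Singular jets have codimension at least $d+1$, so a formal structure on a $d$-manifold can be perturbed to avoid them. Hence $h(\pt)$ is a quotient of $\pi_0\B_\emptyset$. The spectrum $\B_\emptyset$ is the Thom spectrum of $-EO_d$ over $BO_d$ \cite{GMTW}. By the Thom isomorphism, $\pi_0\B_\emptyset\otimes\Q=H_d(BO_d;\Q^{w_1})$. This group is dual to the span of the Euler class for even $d$, and vanishes for odd $d$.
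\end{proof}

\subsection*{The case $\lambda\ge2$}
The trace of an allowed surgery is obtained, up to homotopy, from either of its ends by attaching a cell of dimension different from $\lambda$. Such a cell does not change the torsion subgroup of $H_{\lambda-1}(-;\Z)$. So for each prime $l$, the $l$-adic valuation of the order of this subgroup is a homomorphism $B(\pt;\J)\to\Z$.

Let $L_l$ be a three-dimensional lens space with fundamental group $\Z/l$. Note that $d\ge2\lambda-1\ge\lambda+1$. On the manifold $L_l\times S^{\lambda-2}\times S^{d-\lambda-1}$, the homomorphism attached to $l$ is non-zero and all the others vanish. Thus $B(\pt;\J)$ has infinite rank, and $\varphi_\pt$ is not injective.

\subsection*{The case $\lambda=1$, $d\ge2$}
A surgery of index $0$ or $d+1$ creates or deletes a sphere. The trace of any other allowed surgery is obtained from either end by attaching a cell of dimension at least $2$. Such a surgery replaces one component by a connected manifold with the same orientability and the same Euler characteristic modulo $2$.

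So the number of non-orientable components with even Euler characteristic is an invariant, and so is the number of those with odd Euler characteristic. The first is non-zero on the non-orientable $S^{d-1}$-bundle over the circle. For even $d$, the second is non-zero on $\R P^d$. Hence $B(\pt;\J)$ has rank at least $1$ for odd $d$ and at least $2$ for even $d$. By Lemma~\ref{l:rank}, $\varphi_\pt$ is not injective.

This finishes the proof for $d\ge2$.

\subsection*{The case $d=1$}
If $\J$ omits the definite fold as well, then the number of components is an invariant. Again $\varphi_\pt$ is not injective, by Lemma~\ref{l:rank}.

Suppose that $\J$ contains the definite fold. A $\J$-map from a closed surface to $S^1$ can be perturbed to have only non-degenerate maxima and minima. Following the number of components of the fiber around the circle, we see that there are as many maxima as minima. So the surface has even Euler characteristic.

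On the other hand, a Riemannian metric on $\R P^2$ is a field of jets of definite folds $T_z\R P^2\to\R$. It makes the constant map $\R P^2\to S^1$ a formal $\J$-map. The parity of the Euler characteristic is an additive invariant of formal cobordism, so $\varphi_{S^1}$ is not surjective.

\subsection*{The case $d=0$}
By Lemma~\ref{l:nodef}, proper $\J$-maps are finite coverings, and $\B_\J$ is the sphere spectrum. The group $B(S^1;\J)$ is free abelian on the connected coverings of the circle, so it has infinite rank. But $h(S^1)\cong\Z\oplus\Z/2$. Hence $\varphi_{S^1}$ is not injective.

The proof of the Main Theorem is complete. Since the circle is a retract of every torus, the failures for $d\le1$ also occur over closed manifolds of every positive dimension.

\section{The covariant functor}\label{s:cov}

\begin{proof}[Proof of Theorem~\ref{t:cov}]
Suppose that $d<0$ or that $\J$ contains all folds. Then $\Sigma=\emptyset$. Surjectivity follows from the last claim of Proposition~\ref{p:real}, with $A$ the complement of a relatively compact open neighborhood of the image of $Z$. For injectivity, argue as in section~\ref{s:proof}. Add to $A$ the set $(W\setminus O)\times\R$, where $O$ is a relatively compact open set containing the image of the formal cobordism.

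Conversely, suppose that the homomorphism is an isomorphism for every $W$. For $W=S^1$ it is $\varphi_{S^1}$, so the fold condition holds. It remains to rule out that $\J$ is of indefinite type. In that case $B^c(\R^n;\J)=0$ for $n\ge1$, by Lemma~\ref{l:nodef}. We show that $h^c(\R^n)\ne0$ for $n=1$ or $n=2$, by putting a formal structure on a closed manifold $Z$ which does not bound.

If $d\ne2$, there is such a $Z$ of dimension $d+1$. Choose a $1$-form $\alpha$ on $Z$ with isolated zeros. Choose a field $q$ of quadratic forms which is non-degenerate of index $1$ at these zeros. Then $\alpha+q$ is a section of $R(TZ,\e)$.

If $d=2$, take $Z=\R P^4\mathbin{\#}(\R P^2\times\R P^2)$. It does not bound, and $\chi(Z)=0$. Choose a nowhere zero $1$-form $\alpha_1$, and let $H=\ker\alpha_1$. Choose a generic section $\alpha_2$ of $H^*$, and extend it by zero on $H^\perp$. It vanishes along finitely many circles. Over these circles the three-plane bundle $H$ splits off a line. So there is a field $q$ of quadratic forms on $Z$ whose restriction to $H$ is non-degenerate of index $1$ along the circles. Then $(\alpha_1,\alpha_2+q)$ is a section of $R(TZ,\e^2)$.
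\end{proof}

\section{An application}\label{s:app}

Saeki \cite{Sae2} eliminated definite folds from maps into surfaces by homotopies. Up to cobordism, we can give the complete obstruction for every target.

Let $\J$ be of indefinite type and satisfy the fold condition. Let $\J^+$ be obtained from $\J$ by adding the definite fold. The definite fold points of a generic proper $\J^+$-map $f\colon V\to W$ form a submanifold which is closed in $V$. It carries the $(d+1)$-plane bundle $\ker df$, and $f$ immerses it in $W$ as a hypersurface, cooriented by the Hessian. The Pontrjagin--Thom construction assigns to these data a stable homotopy class
\[
\delta(f)\in\{W_+,\ S^1\wedge(BO_{d+1})_+\}.
\]

\begin{corollary}
The map $f$ is $\J^+$-cobordant to a map without definite folds if and only if $\delta(f)=0$.
\end{corollary}

\begin{proof}
Since $\J$ is open, the jets of definite folds form a closed stratum of $S_t(\J^+)$ with complement $S_t(\J)$. Sending a jet to the kernel $H$ of its differential maps this stratum to the Grassmannian of $(d+1)$-planes in $\R^{t+d}$, with contractible fibers. The Hessian orients the cokernel. So the normal bundle of the stratum is $H$, and $EO_t$ pulls back to $H^\perp\oplus\e$. Their sum is $\e^{t+d+1}$.

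Hence the cofiber of $\B_\J\to\B_{\J^+}$ is the suspension spectrum of $S^1\wedge(BO_{d+1})_+$, and the class of $f$ maps to $\delta(f)$. By exactness, $\delta(f)=0$ if and only if the class of $f$ comes from $[W,\Omega^\infty\B_\J]$. By Theorem~\ref{t:monoid}(b), this happens if and only if $f$ has the same class as some $\J$-map. By Theorem~\ref{t:monoid}(a), the two maps are then $\J^+$-cobordant.
\end{proof}

\end{document}
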